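# Band widths and a two-term law for the number of effective solitons in self-focusing media with periodic initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The soliton content of single-lobe periodic initial conditions for the focusing nonlinear Schrödinger equation is determined rigorously as the dispersion parameter $\epsilon$ tends to zero. First, the location of the spectral bands, their exponential rate of shrinking and the leading-order number of "effective solitons" are obtained for every continuous nonnegative single-lobe potential. Next, for piecewise smooth potentials, the band widths are computed with their prefactor and a uniform error bound. Finally, the transition from solitonic to non-solitonic bands is resolved, and the number of effective solitons is found up to a bounded error. The correction to the leading $1/\epsilon$ term is of order $\epsilon^{-1/3}$, of order $\ln(1/\epsilon)$, or bounded, depending on the shape of the potential at its minimum, and its coefficient is explicit. These results prove the leading-order prediction of Biondini and Oregero, and correct both their band-width formula and their soliton count.

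## 1. Introduction

When dispersion is weak compared to nonlinearity, a smooth wave typically breaks up into many solitons [1]. A basic question is how many are produced. For periodic waves the scattering problem has bands instead of eigenvalues, and a band is regarded as a soliton when it is narrow compared to the adjacent gap. This criterion was developed for the Korteweg–de Vries equation [2,3].

Biondini and Oregero [4] applied it to the semiclassical focusing nonlinear Schrödinger (NLS) equation. Using a formal Wentzel–Kramers–Brillouin (WKB) expansion, they derived formulae for the location and relative width of the bands and for the number of effective solitons. They left error bounds as an open problem. Their expansion was later used in the theory of periodic soliton and breather gases [5,6].

Some rigorous results are available. Biondini, Oregero and Tovbis [7] proved that the spectrum approaches the real and imaginary axes. Fujiié and Wittsten [8] obtained the asymptotics of the trace of the monodromy matrix for real-analytic potentials, near fixed spectral values at which all real turning points are simple. Non-analytic decaying potentials were treated by Hatzizisis and Kamvissis [9]. These results do not reach the range where bands stop being solitons, in which two turning points coalesce. For the self-adjoint Hill equation that range was studied by Weinstein and Keller [10] and by März [11] at a nondegenerate extremum. The exactly solvable sawtooth potential was studied by Boumaza and Lafitte [12].

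In this work we count the effective solitons up to a bounded error (Theorem 3). Section 2 sets up the problem and Section 3 states the results. Section 4 treats potentials that are merely continuous, Section 5 gives the WKB error bounds, and Section 6 analyzes the transition range. Section 7 contains some final remarks.

## 2. Semiclassical focusing NLS equation and single-lobe periodic potentials

### 2.1 Initial conditions

We consider
$$i\epsilon q_t+\epsilon^2q_{xx}+2|q|^2q=0$$
with initial condition $q(x)$. Throughout, $q$ is a *single-lobe periodic potential*: it is continuous, nonnegative, $2L$-periodic, strictly decreasing on $(x_{\max}-2L,0)$ and strictly increasing on $(0,x_{\max})$. It need not be even. We write
$$I=[x_{\max}-2L,x_{\max}],\qquad q_{\min}=q(0),\qquad q_{\max}=q(x_{\max}),\qquad U=q^2-q_{\min}^2 .$$

The sharp results use the following condition, where $k$ is a positive integer.

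**(H$_k$)** $q$ is Lipschitz, $q'$ has bounded variation over a period, and $q=q_{\min}+|x|^kf(x)$ near $x=0$. Here $f$ is positive, continuous, and $C^\infty$ up to $x=0$ from each side.

Under (H$_k$) one has $U=c|x|^m(1+O(x))$, where
$$(m,c)=(k,\,2q_{\min}f(0))\ \text{ if } q_{\min}>0,\qquad (m,c)=(2k,\,f(0)^2)\ \text{ if } q_{\min}=0 .$$

One statement uses an additional condition.

**(H′)** $q$ is smooth with $q'\neq0$ between its extrema, and near $x_{\max}$ the function $q_{\max}-q$ has the form $|x-x_{\max}|^{k'}f_1(x)$, with $k'$ and $f_1$ as in (H$_k$).

After a translation, the raised cosine, exp-sine, dn and tent potentials of [4] satisfy both conditions.

### 2.2 Scattering problem and monodromy matrix

The Zakharov–Shabat problem [13] is
$$\epsilon\phi_1'=-i\zeta\phi_1+q\phi_2,\qquad \epsilon\phi_2'=-q\phi_1+i\zeta\phi_2 .$$
Set $\zeta=i\mu$, $\lambda=-\mu^2$, $v=\phi_1-\phi_2$ and $u=\phi_1+\phi_2$. Then
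$$\epsilon v'=(q+\mu)u,\qquad \epsilon u'=(\mu-q)v . \tag{2.1}$$
Let $M(x)$ be the propagator of (2.1) from $x$ to $x+2L$. The discriminant $\Delta=\frac12\operatorname{tr}M$ is entire in $\lambda$, and the Lax spectrum is the set where $\Delta\in[-1,1]$.

As in [4], we study the bands on the imaginary $\zeta$-axis. These are the closures $[\lambda_{2n-1},\lambda_{2n}]$ of the components of $\{\lambda<0:|\Delta|<1\}$, numbered from the left. They are finite in number, since $\Delta\ge1$ for $\mu\ge q_{\max}$. Their absolute and relative widths are
$$w_n=\lambda_{2n}-\lambda_{2n-1},\qquad W_n=\frac{w_n}{\lambda_{2n+1}-\lambda_{2n-1}},$$
with $\lambda_{2n+1}=0$ for the last band. Fix $\kappa\in(0,1)$. A band is an *effective soliton* if $W_n<\kappa$, and $N_s$ is the number of such bands.

Let $Z=\lambda+q^2$, $Z_\pm=\max(\pm Z,0)$ and $\lambda_*=-q_{\min}^2$. We call $\{Z>0\}$ the well and $\{Z<0\}$ the barrier, and define
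$$A(\lambda)=\int_I\sqrt{Z_+}\,dx,\qquad B(\lambda)=\int_I\sqrt{Z_-}\,dx,\qquad A_*=A(\lambda_*)=\int_I\sqrt U\,dx .$$
In the notation of [4], $A=S_1$ and $B=2S_2$.

Below, $\sigma_j$ are the Pauli matrices, $J=i\sigma_2$, and $R(a)=e^{aJ}$. Implied constants may depend on $q$ and $\kappa$, but not on $\epsilon$, $\lambda$ or $n$.

## 3. NLS spectrum and effective solitons in the semiclassical limit

### 3.1 Location and width of the bands

The first result needs no smoothness.

**Theorem 1.** *Let $q$ be any single-lobe periodic potential.*

*(i) Fix $\mu_0>0$. For small $\epsilon$, each band contained in $\lambda\le-\mu_0^2$ contains exactly one zero $z_n$ of $\Delta$, and*
$$\frac{A(z_n)}{\epsilon}=n\pi+O\Big(\ln\frac1\epsilon\Big),\qquad \ln W_n=-\frac{B(z_n)}{\epsilon}+O\Big(\ln\frac1\epsilon\Big).$$
*The second formula also holds for $\ln w_n$.*

*(ii) $N_s=A_*/(\pi\epsilon)+o(1/\epsilon)$.*

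The next result gives the prefactor. Its error is controlled by $\eta(\lambda)=\epsilon/A(\lambda)+\epsilon/B(\lambda)$.

**Theorem 2.** *Assume (H$_k$), and let $\mathcal I=(\lambda_*-\delta_0,\lambda_*)$ with $\delta_0$ small and fixed. If (H′) also holds, one may take $\mathcal I=(-q_{\max}^2,\lambda_*)$. There is $\eta_0>0$ such that, for $\lambda\in\mathcal I$ with $\eta=\eta(\lambda)\le\eta_0$,*
$$\Delta=e^{B/\epsilon}\big[\cos(A/\epsilon)+O(\eta)\big]. \tag{3.1}$$
*If moreover $A(\lambda)=(n-\frac12)\pi\epsilon$, then the $n$-th band contains exactly one zero $z_n$ of $\Delta$, and*
$$A(z_n)=\big(n-\tfrac12+O(\eta)\big)\pi\epsilon,\qquad W_n=\frac2\pi\,e^{-B(z_n)/\epsilon}\Big[1+O\Big(\eta\ln\frac1\eta\Big)\Big]. \tag{3.2}$$

For analytic $q$ and fixed $\lambda$, (3.1) is contained in [8]. The expression for $W_n$ in [4] is asymptotically twice (3.2). The discrepancy arises because the increment of $S_1$ between consecutive zeros is taken there to be $\pi\epsilon/2$ instead of $\pi\epsilon$.

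### 3.2 The number of effective solitons

Three kinds of minimum have $m\le2$. To each we attach a function $G$.

| Case | Minimum | $G(E)$ | Domain |
|---|---|---|---|
| (a) | $q_{\min}>0,\ k=2$ | $e^{\pi E/2}$ | $\mathbb R$ |
| (b) | $q_{\min}>0,\ k=1$ | $\pi(\mathrm{Ai}\,\mathrm{Ai}'+\mathrm{Bi}\,\mathrm{Bi}')(E)$ | $\mathbb R$ |
| (c) | $q_{\min}=0,\ k=1$ | $\sqrt{e^{\pi E}-1}\,\sin\chi(E/4)$ | $E>0$ |

Here $\chi(t)=\frac\pi4+\arg\big[\Gamma(1+it)/\Gamma(\frac12+it)\big]$. We show in Section 6 that $G'>0$ and that $G$ maps its domain onto $(0,\infty)$. Hence there is a unique $E_\kappa$ with
$$G(E_\kappa)=\cot(\pi\kappa/2).$$

**Theorem 3.** *Assume (H$_k$). As $\epsilon\downarrow0$,*
$$N_s=\frac{A_*}{\pi\epsilon}+O(1)-\begin{cases}\dfrac1{\pi^2}\,\ln\!\Big(\cot\dfrac{\pi\kappa}2\Big)\,\ln\dfrac1\epsilon&\text{in case (a)},\\[2ex] \dfrac{E_\kappa\,c^{2/3}}{2\pi\,\epsilon^{1/3}}\displaystyle\int_I\frac{dx}{\sqrt U}&\text{in case (b)},\\[2ex] \dfrac{E_\kappa}{2\pi}\,\ln\dfrac1\epsilon&\text{in case (c)},\\[2ex] 0&\text{in all other cases}.\end{cases} \tag{3.3}$$
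*In cases (a)–(c), write $\lambda_{2n}=\lambda_*-E_n(c\,\epsilon^m)^{2/(m+2)}$. Then, uniformly for $E_n$ in compact subsets of the domain of $G$,*
$$W_n=\frac2\pi\operatorname{arccot}G(E_n)+o(1). \tag{3.4}$$

For three of the potentials in [4], (3.3) reads
$$\begin{aligned}
q=\tfrac12(1+\cos x):&\quad N_s=\frac1\epsilon+O(1),\\
q=\operatorname{dn}(x|p):&\quad N_s=\frac{2\arcsin\sqrt p}{\pi\epsilon}-\frac{\ln\cot(\pi\kappa/2)}{\pi^2}\ln\frac1\epsilon+O(1),\\
q=1-|x|/\pi:&\quad N_s=\frac1\epsilon-\frac{E_\kappa}{2\pi}\ln\frac1\epsilon+O(1).
\end{aligned}$$
The logarithmic coefficients depend only on $\kappa$ and on the kind of minimum. In particular, the exp-sine potential has the same coefficient as dn.

The count proposed in [4] is $\lfloor A(\lambda_s)/\pi\epsilon+\frac12\rfloor$, where $B(\lambda_s)=\epsilon\ln(8/\pi\kappa)$. In case (a) this amounts to (3.3) with $8/\pi\kappa$ in place of $\cot(\pi\kappa/2)$. Since $\cot(\pi\kappa/2)<2/\pi\kappa$, it misses at least $\pi^{-2}\ln4\,\ln(1/\epsilon)-O(1)$ solitons.

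Also, (3.4) applies to $E_n<0$ in cases (a) and (b). The range $\lambda>\lambda_*$, described in [4] as a single band, then contains an unbounded number of open gaps. In case (a), the profile (3.4) agrees with the one known for Hill's equation [10,11].

## 4. Estimates for continuous potentials

In this section we prove Theorem 1. For $\mu>0$, let $\vartheta$ be the angle of a real solution, so that $(v,u)$ is a positive multiple of $(\sin\vartheta,\cos\vartheta)$. The rotation number is $\rho(\lambda)=\lim_{j\to\infty}\vartheta(2Lj)/j$. We use the following standard facts from Floquet theory (see [14]):

- $\rho$ is continuous, and differs by less than $\pi$ from the increment of $\vartheta$ over any period.
- $\rho\in\pi\mathbb Z$ exactly when $|\Delta|\ge1$.
- If $|\Delta|<1$, then $\Delta=\cos\rho$ and $\sin\rho$ has the sign of $M_{12}$.

For $\mu\ge q_{\max}$ the first quadrant is invariant, so $\rho=0$.

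**Monotonicity.** This step adapts the weighted integration by parts of Klaus and Shaw [15]. Put $P=M_{12}+M_{21}$, $S=M_{12}-M_{21}$ and $T=M_{11}-M_{22}$. Variation of constants, equation (2.1) and $\det M=1$ give, respectively,
$$\partial_\mu\Delta=\frac1{2\epsilon}\int_IP\,dx,\qquad \epsilon T'=2(qP-\mu S),\qquad S^2=P^2+T^2+4(1-\Delta^2).$$
Suppose $|\Delta|<1$. Then $S$ never vanishes, has the sign of $M_{12}$, and dominates $P$ and $T$ in modulus. For any periodic $h\in C^1$,
$$\int_IP\,dx=\int_I\Big[h\mu S+(1-hq)P-\tfrac12\epsilon h'T\Big]dx .$$
Choose $h$ uniformly close to $(q+\mu_0/2)^{-1}$. Then $h\mu-|1-hq|$ has a positive lower bound for $\mu\ge\mu_0$. For small $\epsilon$ we obtain
$$\operatorname{sgn}(S)\,\partial_\mu\Delta\gtrsim\frac1\epsilon\int_I|S|\,dx . \tag{4.1}$$
Thus $\rho$ increases strictly with $\lambda$ on the bands in $\lambda\le-\mu_0^2$. The interior of the $n$-th band is the set $(n-1)\pi<\rho<n\pi$, and it contains exactly one zero $z_n$.

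**Rotation and growth.** Let $V=(q-\mu)/(q+\mu)$, $g^4=\max(|V|,\epsilon^2)$ and $X=(gv,u/g)^T$. In the Stieltjes sense,
$$dX=\Big[\epsilon^{-1}\big(\sqrt{Z_+}\,J+\sqrt{Z_-}\,\sigma_1\big)+O(1)\Big]X\,dx+\sigma_3X\,d\ln g , \tag{4.2}$$
where the $O(1)$ term is present only where $|V|<\epsilon^2$. The function $\ln g$ takes values in $[\frac12\ln\epsilon,0]$ and has at most four monotone pieces on $I$. Its variation is therefore at most $2\ln(1/\epsilon)$.

By Gronwall's inequality, the propagator of (2.1) over $[x,x']\subset I$ has norm at most $\epsilon^{-C}\exp\big(\epsilon^{-1}\int_x^{x'}\sqrt{Z_-}\big)$. Its inverse has the same norm. In the barrier,
$$\epsilon(uv)'=(q+\mu)u^2+(\mu-q)v^2\ge2\sqrt{Z_-}\,|uv| . \tag{4.3}$$
So the propagator across the barrier has norm at least $e^{B/\epsilon}$, and $\vartheta$ changes there by at most $\pi$. In the well, (4.2) gives the increment of the angle of $X$, and this angle is within $\pi/2$ of $\vartheta$. Consequently
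$$\rho=A/\epsilon+O(\ln(1/\epsilon)),\qquad \|M(x_{\max})\|\ge\epsilon^Ce^{B/\epsilon}. \tag{4.4}$$
The first relation proves the formula for $A(z_n)$.

**Band widths.** Variation of constants gives $|\Delta'|+|\Delta''|\le\epsilon^{-C}e^{B/\epsilon}$. Since $B$ is Hölder continuous with exponent $\frac12$, $B/\epsilon$ changes by $O(1)$ when $\lambda$ changes by $\epsilon^2$.

At $z_n$ we have $|S|\asymp\|M\|$, and $\|M(x)\|$ changes by a bounded factor over distances of order $\epsilon$. Hence (4.1) and (4.4) give $|\Delta'(z_n)|\ge\epsilon^Ce^{B(z_n)/\epsilon}$. It follows that $\frac12\le\Delta'(\lambda)/\Delta'(z_n)\le2$ for $|\lambda-z_n|\le r=\epsilon^{C'}$, with $C'$ large. Therefore
$$q_{\max}^2W_n\ge w_n\ge\min\Big(r,\frac1{2|\Delta'(z_n)|}\Big),\qquad W_n\le\frac4{r|\Delta'(z_n)|}.$$
For the last bound we may assume that its right side is less than 1. In that case $w_n\le4/|\Delta'(z_n)|$ and $\lambda_{2n+1}\ge z_n+r$. This proves (i).

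**Leading-order count.** Fix $\lambda'<\lambda_*$. For small $\epsilon$, all bands to the left of $\lambda'$ are effective solitons by (i). By (4.4), $\liminf\pi\epsilon N_s\ge A_*$.

For the upper bound take $\mu_0$ small. One has $|\Delta|\le e^{2L|\mu|/\epsilon}$ for complex $\mu$, and by (4.4) $\Delta$ vanishes at some $\mu\in[\mu_0,2\mu_0]$. Jensen's formula for $\Delta^2-1$, centered at that point, shows that at most $C\mu_0/\epsilon+C$ bands meet $[-\mu_0^2,0]$, with $C$ independent of $\mu_0$. This settles the case $q_{\min}=0$.

If $q_{\min}>0$, by (4.4) it remains to show that each compact interval $\mathcal K\subset(\lambda_*,0)$ contains $o(1/\epsilon)$ effective solitons. For $\lambda\in\mathcal K$ we have $d\ln g=\mu\,dq/2Z$, whose total variation is bounded. So the propagators are bounded, $\rho=A/\epsilon+O(1)$ and $\Delta'=O(1/\epsilon)$.

Let $a(x)=\epsilon^{-1}\int^x\sqrt Z$ and $H(x)=\int^xR(-2a)\sigma_3\,d\ln g$, both integrals starting at the left end of $I$. Then $\tilde X=R(-a)X$ solves $d\tilde X=dH\,\tilde X$, and integration by parts gives
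$$|\Delta-\cos(A/\epsilon)|\lesssim\|H(x_{\max})\|+\int_I\|H\|\,|dq| .$$
We now argue as in Wiener's lemma on continuous measures. Expand $\|H\|^2=|\int e^{2ia}\,d\ln g|^2$ as a double integral and integrate by parts in $\lambda$. Uniformly in $x$,
$$\int_{\mathcal K}\|H(x)\|^2d\lambda\lesssim\iint_{I\times I}\min\Big(1,\frac{\epsilon}{|t-t'|}\Big)|dq(t)|\,|dq(t')|\longrightarrow0,$$
because $dq$ has no atoms. Hence $\Delta-\cos(A/\epsilon)\to0$ in $L^1(\mathcal K)$.

Divide $\mathcal K$ into cells $j\pi\le A/\epsilon\le(j+1)\pi$, and fix a small $\tau>0$. Call a cell good if $|\Delta-\cos(A/\epsilon)|\le\tau$ on it. Each bad cell contributes $\gtrsim\tau^2\epsilon$ to the $L^1$ norm, so there are $o(1/\epsilon)$ bad cells. Each cell meets $O(1)$ bands.

In a good cell, $|\Delta|<1$ except on end pieces of relative length $O(\sqrt\tau)$. So if $z_n$ lies in a good cell followed by another good cell, then $W_n\ge1-O(\sqrt\tau)>\kappa$. This proves (ii). ∎

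## 5. WKB expansions and error bounds

From now on we assume (H$_k$).

**From the discriminant to the bands.**

**Lemma 1.** *Let $F$ be analytic for $|t|\le20$, real on the real axis, and bounded by $C_0$. Suppose $|F(t)-\alpha\cos(t+t_0)|\le\eta$ for real $t$, where $1\le\alpha\le C_0$ and $\eta$ is small.*

*(i) On $[-10,10]$, the $j$-th derivative of the difference is $O(\eta\ln^j(1/\eta))$ for $j=1,2$. There, $F$ has one zero near each zero of the cosine and no others, and $|F|$ is unimodal between zeros.*

*(ii) If $F(t)=\Delta(\lambda_{2n}+rt)$ with $r>0$, and the $n$-th band is not the last, then $W_n=\frac2\pi\arcsin(1/\alpha)+O(\sqrt\eta)$. The error is $O(\eta)$ if $\alpha$ is bounded away from 1.*

*Proof.* Truncate the Taylor series of the difference about $t$ at a degree of order $\ln(1/\eta)$. Apply Cauchy's estimate to the tail, and Bernstein's inequality on $[t-1,t+1]$ to the polynomial. This gives the derivative bounds. They show that $F$ is monotone where $|\cos|\le\frac34$ and that $|F|$ is strictly concave where $|\cos|\ge\frac12$. This proves (i).

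Between consecutive zeros, the set $|F|\ge1$ is thus empty or an interval whose ends satisfy $\alpha|\cos|=1+O(\eta)$. If these intervals are present, solving for their ends gives (ii). If one is absent, then $\alpha\le1+\eta$. The gaps then have length $O(\sqrt\eta)$ and the band has length at least $\pi/2$, so (ii) again holds. ∎

**Away from turning points.** Let $\lambda$ be complex, and consider an interval on which $\pm\operatorname{Re}Z>0$. Put $g^2=\sqrt{\pm Z}/(q+\mu)$, $X=(gv,u/g)^T$ and $\gamma=g'/g=\mu q'/2Z$. For the two signs, respectively,
$$X'=\big(\epsilon^{-1}\sqrt Z\,J+\gamma\sigma_3\big)X,\qquad X'=\big(\epsilon^{-1}\sqrt{-Z}\,\sigma_1+\gamma\sigma_3\big)X .$$
Define $\theta=\epsilon\gamma/(2\sqrt{\pm Z})$ and $\mathcal E=\sup|\theta|+\operatorname{Var}\theta+\int|\theta\gamma|\,dx$.

**Lemma 2.** *If $\mathcal E$ is small, the propagator of $X$ across the interval is, respectively,*
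$$R\Big(\frac1\epsilon\int\sqrt Z\Big)+O\Big(\mathcal E\,e^{\int|\operatorname{Im}\sqrt Z|/\epsilon}\Big)\qquad\text{or}\qquad e^{b\sigma_1}+O\big(\mathcal E|e^b|\big),\quad b=\frac1\epsilon\int\sqrt{-Z}.$$

*Proof.* Substitute $X=(1-\theta\sigma_1)\tilde X$ or $X=(1+\theta J)\tilde X$. Since $[J,\sigma_1]=2\sigma_3$, this removes the term $\gamma\sigma_3$ and leaves a perturbation $O(|d\theta|+|\theta\gamma|\,dx)$. Now apply Gronwall's inequality. ∎

Suppose that $|\lambda-\lambda_*|\lesssim s^m$ with $s\lesssim1$, and that $|Z|\asymp(|x|+s)^m$ on the interval. On a dyadic piece $|x|+s\asymp t$, the supremum and variation of $\mu q'$ are $O(t^{m-1})$, and the variation of $Z$ is $O(t^m)$. (When $q_{\min}=0$ this uses $|\mu|\lesssim s^k$.) The piece contributes $O(\epsilon t^{-1-m/2})$ to $\mathcal E$. Summing,
$$\mathcal E\lesssim\epsilon\,s^{-1-m/2}. \tag{5.1}$$
Under (H′) the same holds at the maximum, with $k'$ in place of $m$.

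**Transition regions.** We now prove Theorem 2. Let $\delta$ be the distance from $\lambda$ to the nearer of $\lambda_*$ and $-q_{\max}^2$. Put $s=\delta^{1/m}$ or $s=\delta^{1/k'}$ accordingly. Then $\eta\asymp\eta_1:=\epsilon/(s\sqrt\delta)$.

The set $|Z|\le\delta/2$ consists of two regions of length $\asymp s$ around the turning points $x_-<0<x_+$. On the three remaining pieces of $I$, (5.1) gives $\mathcal E=O(\eta)$.

In a transition region put $x=x_\pm+s\xi$ and $\psi=(q+\mu)^{-1/2}v$, a substitution also used in [9,16]. Then
$$\psi_{\xi\xi}+\big(\eta_1^{-2}Z/\delta+\Psi\big)\psi=0,\qquad \Psi=-(q+\mu)^{1/2}\,\partial_\xi^2(q+\mu)^{-1/2}. \tag{5.2}$$
Uniformly in $\lambda$, $\Psi$ and each $\xi$-derivative of $Z/\delta$ are bounded, and $|Z_\xi|/\delta$ is bounded below.

We use Olver's theorem [17, Ch. 11, Thm. 3.1]. Let $\tau$ be the Langer variable, which satisfies $\tau\tau_\xi^2=Z/\delta$ and vanishes at the turning point. Then (5.2) has two solutions for which $|\tau_\xi|^{1/2}\psi$ equals $\mathrm{Ai}(-\eta_1^{-2/3}\tau)$ and $\mathrm{Bi}(-\eta_1^{-2/3}\tau)$, up to $O(\eta_1)$ times the envelopes of these functions. The same holds for the $\tau$-derivatives. The constants depend only on the bounds just listed.

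**Connection formulae.** Let $\mathbf e_\pm=(1,\pm1)^T/\sqrt2$ and $\Pi=\mathbf e_+\mathbf e_+^T$. Let $a$ and $b$ be the integrals of $\sqrt{Z_+}/\epsilon$ and $\sqrt{Z_-}/\epsilon$ over the region around $x_+$. Both are $\asymp1/\eta$.

By the asymptotics of the Airy functions, suitable multiples of the two solutions have $X=2^{-1/2}e^{-b}\mathbf e_+$ and $X=2^{1/2}e^{b}\mathbf e_-$ at the left end. At the right end they have $X=R(a)\mathbf e_+$ and $X=R(a)\mathbf e_-$. All relative errors are $O(\eta)$.

The propagator across the region is therefore $e^b[\sqrt2R(a)\Pi+O(\eta)]$. By reflection, the one at $x_-$ is $e^b[\sqrt2\,\Pi R(a)+O(\eta)]$, with its own $a$ and $b$. Multiplying the five factors, we find that the propagator across $I$ is
$$e^{B/\epsilon}\big[2R(a_+)\Pi R(a_-)+O(\eta)\big], \tag{5.3}$$
where $\epsilon a_\pm$ are the contributions of $\pm x>0$ to $A$. Its half-trace is (3.1).

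**Complex values of $\lambda$.** Keep the five pieces fixed and put $r=\epsilon/A'(\lambda)$. Since $A'\gtrsim s/\sqrt\delta$, we have $r\lesssim\eta\delta$. Taking $Z$ as integration variable shows that the contributions of the transition regions to $A$ and $B$ have $j$-th derivatives $O(s\delta^{1/2-j})$. Elsewhere $|Z|\gtrsim\delta$. Hence
$$|A''|\lesssim A'/\delta,\qquad |B'|\lesssim B/\delta .$$

Let $\lambda'=\lambda+rt$ with $t$ complex and $|t|\le20$. We bound each propagator at $\lambda'$.

- On the two outer pieces, $\epsilon^{-1}\int|\operatorname{Im}\sqrt Z|\lesssim rA'/\epsilon=1$. By Lemma 2 the propagators are bounded.
- On the middle piece, Lemma 2 gives the bound $O(|e^{b(\lambda')}|)$.
- In a transition region, the coefficient in (5.2) changes by $O(rs^2/\epsilon^2+1)$. By the Airy bounds, the Green function at $\lambda$ is $O\big(\eta_1\sqrt\delta\,|Z(\xi)Z(\xi')|^{-1/4}\big)$ times the exponential growth between $\xi'$ and $\xi$. The Gronwall exponent is thus $O(rs/(\epsilon\sqrt\delta)+\eta_1)=O(1)$, and the propagator remains $O(e^{b(\lambda)})$.

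Let $\beta(t)$ be the contribution of the middle piece to $B(\lambda')/\epsilon$, plus the linearization in $t$ of the contribution of the transition regions. Then $F=e^{-\beta}\Delta(\lambda+rt)$ is analytic and bounded. For real $t$,
$$\beta=B(\lambda')/\epsilon+O(\eta),\qquad |\beta_t|\lesssim\eta B(\lambda)/\epsilon,\qquad F=\cos\big(A(\lambda)/\epsilon+t\big)+O(\eta).$$

**Band widths.** By Lemma 1(i), $\Delta$ has exactly one zero $z$ in each cell $j\pi\le A/\epsilon\le(j+1)\pi$, and $A(z)/\epsilon=(j+\frac12)\pi+O(\eta)$. The condition $|\Delta|\le1$ forces $|F|\le e^{-B(\lambda)/2\epsilon}$. This defines a $t$-interval of length $O(e^{-B(\lambda)/2\epsilon})$ around the zero, on which
$$|\Delta_t|=e^\beta|F_t+\beta_tF|=e^{B(z)/\epsilon}\big[1+O(\eta\ln(1/\eta))\big].$$
Each cell therefore contains one band, of width $2re^{-B(z)/\epsilon}[1+O(\eta\ln(1/\eta))]$. Consecutive bands are $\pi r(1+O(\eta))$ apart. This gives (3.2), apart from the numbering.

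**Numbering.** Since each cell contains one band, it suffices to check the numbering at one point, which we take at distance $\asymp1$ from both $\lambda_*$ and $-q_{\max}^2$. Choose it so that $A=j\pi\epsilon$. Then (5.3) has a real eigenvector $R(a_+)\mathbf e_++O(\eta)$.

In the well $[x_+,x_-+2L]$ the corresponding solution has $X=R(a)\mathbf e_++O(\eta)$ outside the transition regions, where $a=\epsilon^{-1}\int_{x_+}^x\sqrt Z$ runs from $0$ to $j\pi$. Thus $X_1=\cos(a-\pi/4)+O(\eta)$. Up to $O(\eta)$, this solution continues as the Ai solution at $x_+$ and as the Bi solution at $x_-+2L$. So $v$ has $j$ zeros in the well.

At the Bi end $uv>0$, so by (4.3) $v$ has no zero in the barrier. Since $\vartheta'>0$ at the zeros of $v$, we get $\rho=j\pi$. By Section 4, exactly $j$ bands lie to the left. Theorem 2 is proved. ∎

## 6. Asymptotic calculations in the transition range

We now prove Theorem 3. Define
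$$\ell=(\epsilon^2/c)^{1/(m+2)},\qquad \lambda=\lambda_*-E\,\epsilon^2/\ell^2,\qquad \Lambda=\frac{\epsilon}{2\ell^2}\int_{I\cap\{|x|>\ell\}}\frac{dx}{\sqrt U}.$$
Then
$$\Lambda=O(1)+\begin{cases}\frac12c^{2/3}\epsilon^{-1/3}\int_IU^{-1/2}dx,&m=1,\\ \frac12\ln(1/\epsilon),&m=2,\\ 0,&m\ge3.\end{cases} \tag{6.1}$$
For bounded $E$, expanding $\sqrt Z$ outside a fixed large multiple of $[-\ell,\ell]$ gives
$$A(\lambda)/\epsilon=\Theta+O(1),\qquad \Theta:=A_*/\epsilon-E\Lambda .$$
Fix a large number $E_0$, depending on $q$ and $\kappa$.

**Range (i): $E\ge E_0$.** Near $\lambda_*$ one has $B/\epsilon\asymp E^{1/2+1/m}$. By Theorems 1 and 2, all bands in this range are effective solitons, and their number is
$$(A_*/\epsilon-E_0\Lambda)/\pi+O(1). \tag{6.2}$$

**Range (ii): $E\le-E_0$.** This range meets $\lambda<0$ only if $q_{\min}>0$. Put $\delta=\lambda-\lambda_*$, $s=\delta^{1/m}$ and $r=\epsilon/A'(\lambda)$. As before, $|A''|\lesssim A'/\delta$ and $r/\delta\lesssim\epsilon/(s\sqrt\delta)\lesssim E_0^{-1/2-1/m}$. Lemma 2 and (5.1) apply on all of $I$ and give, for complex $|t|\le20$,
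$$\Delta(\lambda+rt)=\cos\big(A(\lambda)/\epsilon+t\big)+O\big(E_0^{-1/2-1/m}\big).$$
By Lemma 1(ii) with $\alpha=1$, no band here is an effective soliton, except possibly the last.

**Range (iii): $|E|\le E_0$.** We first show that, for every fixed $C$,
$$\Delta=O(1)\quad\text{for complex $E$ with } |E|\le C,\ \ \Lambda|\operatorname{Im}E|\le C. \tag{6.3}$$
Cut $I$ at $|x|=K\ell$, with $K$ large and fixed. On the outer pieces, apply Lemma 2 and (5.1) with $s=K\ell$; there $\epsilon^{-1}\int|\operatorname{Im}\sqrt Z|\lesssim\Lambda|\operatorname{Im}E|$. On the inner piece, freeze $g$ at its value at $x=K\ell$, which is comparable to its value at $-K\ell$. In the variable $x/\ell$ the system then has bounded coefficients. This proves (6.3).

Let $m\ge3$. Then (6.3) holds in any fixed disc, and by Theorem 2, $\Delta$ vanishes at some $E\in[E_0,2E_0]$. Jensen's formula for $\Delta^2-1$ shows that $O(1)$ bands meet range (iii). Together with (6.2), this proves the last line of (3.3). From now on $m\le2$, and $E$ is real and bounded.

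**Model problems.** Define $y$ by $|y|^{m/2}dy=\epsilon^{-1}\sqrt U\,dx$ and $y(0)=0$, and put $\omega=(x_y/\ell)^2$. Then
$$\omega=1+O(\ell y),\qquad Zx_y^2/\epsilon^2=|y|^m-E\omega,$$
and $\omega_y=O(\ell)$ for $x$ near $0$. We compare (2.1) with
$$\begin{aligned}
v_y&=u,& u_y&=(E-|y|^m)\,v&&\text{in cases (a), (b)},\\
v_y&=(|y|+\sqrt E)\,u,\quad& u_y&=(\sqrt E-|y|)\,v\quad&&\text{in case (c), where } E\ge0 .
\end{aligned}\tag{6.4}$$

In case (c), (2.1) is exactly (6.4) with $E\omega$ in place of $E$. In cases (a) and (b), replace $(v,u)$ by $(g_1v,u/g_1)$, where $g_1^2=\epsilon/((q+\mu)x_y)$. This gives (6.4) with $E\omega$ in place of $E$, plus a diagonal term $O(\ell)$.

The proof of Lemma 2 applies to (6.4), with $g^4=|y|^m-E$ or $g^4=(|y|-\sqrt E)/(|y|+\sqrt E)$. It gives $\mathcal E=O(K^{-1-m/2})$ on $|y|\ge K$. Put
$$\mathfrak r(y,E)=\sqrt{y^m-E}-y^{m/2}+\tfrac12Ey^{-m/2},$$
$$a(y)=\int_0^yt^{m/2}dt-\frac E2\int_1^yt^{-m/2}dt-\int_y^\infty\mathfrak r(t,E)\,dt .$$
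Both $\mathfrak r$ and $\partial_E\mathfrak r$ are $O(y^{-3m/2})$, and $a'=\sqrt{y^m-E}$. So (6.4) has a Jost solution with
$$X=e^{ia(y)}(1,i)^T+O(y^{-1-m/2}),\qquad y\to+\infty .$$
Let $(v_0,u_0)^T$ be its value at $y=0$. Let $\Omega$ be the matrix whose columns are the real and imaginary parts of this vector, so that $\det\Omega=\operatorname{Im}(\bar v_0u_0)=1$. By the symmetry $y\to-y$, $u\to-u$, the model propagator of $X$ from $-K$ to $K$ is
$$R(a(K))\,\Omega^{-1}\sigma_3\Omega\,\sigma_3\,R(a(K))+O(K^{-1-m/2}). \tag{6.5}$$

**Asymptotic matching.** Choose $K^{1+m/2}=\ell^{-1/2}$. In cases (a) and (b), weight the two components by $(1+|y|)^{\pm m/4}$; in case (c) use no weight. The model propagators are then bounded.

The perturbation has weighted norm $O(\ell(1+|y|)^{m/2})$, so its integral over $|y|\le K$ is $O(\ell^{1/2})$. At $y=\pm K$ the true and model normalizations of $X$ differ by a factor $1+O(\ell)$. Hence the true propagator over $|y|\le K$ is given by (6.5) with error $O(\ell^{1/2})$. On $|y|\ge K$, Lemma 2 and (5.1) give rotations, with the same error.

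Let $y_+\asymp1/\ell$ correspond to $x_{\max}$. The total angle on the right is
$$a(K)+\int_K^{y_+}\sqrt{y^m-E\omega}\,dy=\int_0^{y_+}y^{m/2}dy-\frac E2\int_1^{y_+}\omega\,y^{-m/2}dy+O(\ell^{1/2}).$$
Indeed, the remainder equals
$$\frac E2\int_1^K(\omega-1)y^{-m/2}dy+\int_K^{y_+}\big[\mathfrak r(y,E\omega)-\mathfrak r(y,E)\big]dy-\int_{y_+}^\infty\mathfrak r(y,E)\,dy,$$
and each term is $O(\ell^{1/2})$. The left side of $I$ is treated in the same way. Since $\omega|y|^{-m/2}dy=\epsilon\ell^{-2}U^{-1/2}dx$, the two angles add up to $\Theta+O(\ell^{1/2})$. Taking the trace,
$$\Delta=\operatorname{Im}\big(v_0u_0\,e^{-i\Theta}\big)+O(\ell^{1/2}). \tag{6.6}$$
Note that $\ell^{1/2}=O(1/\Lambda)$ in all three cases. The amplitude in (6.6) is
$$|v_0u_0|=\sqrt{1+G^2},\qquad G:=-\frac{\operatorname{Re}(u_0/v_0)}{\operatorname{Im}(u_0/v_0)} .$$

**Evaluation of $G$.** We use standard properties of the Airy functions and the parabolic cylinder functions $D_\nu$ [18, Chs. 9 and 12]. Put $t=E/4$ and $\hat y=\sqrt2e^{-i\pi/4}y$. In each case the Jost solution equals the solution given below, for $y\ge0$, times a nonzero constant that depends smoothly on $E$.

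*Case (a).* Here $v=D_{-1/2-iE/2}(\hat y)$, so
$$u_0/v_0=-2e^{-i\pi/4}\,\Gamma(\tfrac34+it)/\Gamma(\tfrac14+it).$$
By the reflection formula, the quotient of gamma functions has argument $\arctan\tanh\pi t$. Thus $G=\cot(\frac\pi4-\arctan\tanh\pi t)=e^{\pi E/2}$.

*Case (b).* Here $v=\mathrm{Bi}(E-y)+i\,\mathrm{Ai}(E-y)$. The Wronskian of Ai and Bi is $1/\pi$. With the integral representation of $\mathrm{Ai}^2+\mathrm{Bi}^2$ [18, Eq. 9.11.4], this gives
$$G=\frac\pi2\big(\mathrm{Ai}^2+\mathrm{Bi}^2\big)'(E)=\frac1{2\sqrt\pi}\int_0^\infty s^{1/2}e^{Es-s^3/12}\,ds .$$

*Case (c).* The functions $\psi_\pm=v\mp iu$ satisfy $\psi_\pm'=\pm iy\psi_\pm\mp i\sqrt E\,\psi_\mp$. The required solution is
$$\psi_+=D_{-iE/2}(\hat y),\qquad \psi_-=e^{-i\pi/4}\sqrt{E/2}\,D_{-1-iE/2}(\hat y).$$
Hence
$$\varrho:=\frac{\psi_-(0)}{\psi_+(0)}=e^{-i\pi/4}\sqrt t\,\frac{\Gamma(\frac12+it)}{\Gamma(1+it)}=\sqrt{\tanh\pi t}\;e^{-i\chi(t)} .$$
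Since $u_0/v_0=i(1-\varrho)/(1+\varrho)$, we get
$$G=\frac{-2\operatorname{Im}\varrho}{1-|\varrho|^2}=\sqrt{e^{\pi E}-1}\,\sin\chi(t).$$
The integral representation of the digamma function gives
$$\chi'(t)=\int_0^\infty\frac{\cos ts}{1+e^{s/2}}\,ds .$$
This is positive, being the cosine transform of a strictly convex function that decreases to zero. So $\chi$ increases from $\pi/4$ to its limit $\pi/2$.

In all three cases $G$ is the function of Section 3.2, $G'>0$, and the range of $G$ is $(0,\infty)$.

**Number of effective solitons.** The product $v_0u_0$ is smooth in $E$, or in $\sqrt E$ in case (c). By (6.3) and (6.6), Lemma 1 applies in the variable $\Lambda(E_n-E)$, with $\alpha=\sqrt{1+G(E_n)^2}$. On compact subsets of the domain of $G$ the error is $O(1/\Lambda)$ and $\alpha$ is bounded away from 1. Therefore
$$W_n=\frac2\pi\operatorname{arccot}G(E_n)+O(1/\Lambda),$$
which proves (3.4).

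In case (c) the same formula holds with error $o(1)$ down to $E_n=20/\Lambda$, since Lemma 1 still applies with error $O(\Lambda^{-1/2})$. Only $O(1)$ bands have $0\le E_n\le20/\Lambda$. This follows from (6.3) and Jensen's formula, centered at a nearby zero of $\Delta$ supplied by (6.6).

Since $G'>0$, apart from $O(1)$ exceptions a band in range (iii) is an effective soliton if $E_n>E_\kappa+C/\Lambda$, and is not one if $E_n<E_\kappa-C/\Lambda$.

In a neighborhood of $[E_\kappa,E_0]$ the amplitude in (6.6) is bounded away from 1. By Lemma 1(i), there is one band for each change by $\pi$ of the phase $\Theta-\arg(v_0u_0)$, whose $E$-derivative is $-\Lambda+O(1)$. Range (iii) thus contains $(E_0-E_\kappa)\Lambda/\pi+O(1)$ effective solitons. Adding (6.2),
$$N_s=\frac{A_*}{\pi\epsilon}-\frac{E_\kappa\Lambda}{\pi}+O(1).$$
Now use (6.1), and note that $E_\kappa=\frac2\pi\ln\cot(\pi\kappa/2)$ in case (a). This gives (3.3). ∎

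## 7. Discussion

We have shown that the leading-order soliton count proposed in [4] holds for every continuous nonnegative single-lobe potential. Theorem 1 also establishes, under continuity alone, the density and the exponential shrinking of the bands that motivate the periodic gases of [5].

Beyond leading order, the count is governed by the minimum of the potential. If $(q^2-q_{\min}^2)^{1/2}$ vanishes faster than linearly there, only boundedly many bands are intermediate, and changing $\kappa$ changes $N_s$ by $O(1)$. Otherwise the number of intermediate bands diverges, and $\kappa$ enters through the explicit second term in (3.3).

These results concern the conserved spectral content of the solution, and do not describe its behavior in the $xt$-plane. They also leave open the count for potentials with several lobes per period. In that case bands from different lobes can nearly coincide, so the relative widths depend on resonances between the lobes.
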